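\documentclass[aps,pra,twocolumn]{revtex4}
\usepackage{amsmath,amssymb}

\begin{document}

\title{Optimal and exact shielding of quantum discord through continuous control}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Continuous dynamical decoupling is known to spoil the plateau that the quantum discord of certain two-qubit states displays under dephasing. This work determines how much of that loss is unavoidable and shows how to remove it. Two qubits coupled to independent ohmic baths are treated at any temperature, with no weak-coupling or Markov approximation. For local fields along a fixed transverse axis, with amplitude at most $\Omega$ and arbitrary waveform, the least possible loss over a fixed window longer than the plateau is proved to be of order $\Omega^{-4}$ for rank-two states and $\Omega^{-2}$ for full-rank states. Sinusoidal fields of opposite signs attain the quartic law, whereas constant fields cannot do better than $\Omega^{-2}$. It is also proved that a constant Ising coupling above an explicit threshold keeps the discord exactly at its initial value for all times.
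\end{abstract}

\maketitle

\section{Introduction}

A quantum device is useful only while its correlations survive the contact with the environment. Dynamical decoupling (DD) lengthens this time by driving the qubits faster than the environment can respond \cite{viola}. Its continuous version replaces ideal pulses by fields of finite amplitude.

Quantum discord (QD) \cite{discord} responds to noise in an unusual way. For some mixtures of Bell states it stays constant under local dephasing up to a \textit{transition time}, and decays only afterwards \cite{mazzola}. Many other measures of quantum correlations share this plateau \cite{universal}. Without control, the plateau can last forever in suitable super-ohmic baths \cite{haikka}, but it always ends in an ohmic one. Instantaneous pulses prolong it \cite{luo,addis}, and pulsed protection has been demonstrated experimentally \cite{singh}. Addis \textit{et al.} conjectured from numerical evidence that periodic pulses make it permanent only for sub-ohmic spectra \cite{addis}. A dipolar coupling between the qubits can also prolong the plateau of the trace-distance discord \cite{hu}. A review is given in Ref.~\cite{review}.

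Continuous fields were examined by Fanchini, de Lima, and Castelano \cite{source}, who integrated a Redfield equation with the same constant field on both qubits. They found a trade-off: the field helps at long times, but before the transition time it is worse than no control. To our knowledge, it has remained open whether other waveforms avoid this trade-off, how small the loss can be, and whether any continuous control preserves the plateau exactly.

In the present work, we answer these questions for the exact dynamics of the same model. We prove that the trade-off persists for every bounded waveform of the local fields, and we find its optimal order in the amplitude $\Omega$. For the plateau state of Ref.~\cite{source} this order is $\Omega^{-4}$, while constant fields lose at least $\Omega^{-2}$. We then show that a constant Ising coupling eliminates the trade-off. It makes the plateau exact and permanent, at any temperature and for any strength of the noise.

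Several of our tools are known. Sinusoidal driving tuned to a Bessel zero is the SMART protocol \cite{smart}, whose analysis rests on the space curves of Ref.~\cite{zeng}. Unequal continuous fields on two qubits were used in Ref.~\cite{chaudhry}. Rigorous DD bounds for spin-boson models appear in Ref.~\cite{hahn}, and error bounds by integration by parts in Ref.~\cite{onebound}. The Ising term acts as an energy penalty \cite{penalty}. Its reduction to a single spin follows Wu, Yu, and Segal \cite{wu}, and we combine it with an entropy balance of the type used in Ref.~\cite{esposito}.

\section{Dynamical decoupling}

We set $\hbar=k_B=1$ and write $X_i,Y_i,Z_i$ for the Pauli matrices of qubit $i$. The Hamiltonian is
\begin{equation}
H=H_0(t)+H_E+Z_1B_1+Z_2B_2,
\end{equation}
with $H_E=\sum_{i,k}\omega_ka_{ik}^\dagger a_{ik}$ and $B_i=\sum_k(g_ka_{ik}+g_k^*a_{ik}^\dagger)$. The baths start in equilibrium at a temperature $T\ge0$, uncorrelated with the qubits. Each has the spectral density $J(\omega)=\eta\omega e^{-\omega/\omega_c}$, with arbitrary $\eta>0$, and the correlation function
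\begin{equation}
C(t)=\int_0^\infty\! J(\omega)\Big[\coth\frac{\omega}{2T}\cos\omega t-i\sin\omega t\Big]d\omega .
\end{equation}
We measure frequencies in units of $\omega_c$ unless $\omega_c$ is displayed.

Two kinds of control are considered. The first consists of local fields with arbitrary measurable waveforms,
\begin{equation}
H_0(t)=f_1(t)X_1+f_2(t)X_2,\qquad |f_i(t)|\le\Omega. \label{local}
\end{equation}
The scheme of Ref.~\cite{source} is $f_1=f_2=\Omega$. The second is the Ising coupling
\begin{equation}
H_0=-\Omega X_1X_2. \label{ising}
\end{equation}

The initial states are
\begin{equation}
\rho_{q,c}=\tfrac14(1+qX_1X_2)(1+cZ_1Z_2),\quad 0<c<q\le1. \label{state}
\end{equation}
Up to signs and the exchange of $X$ and $Y$, these are the Bell-diagonal states with a plateau. They have rank two for $q=1$ and full rank otherwise. The plateau state of Ref.~\cite{source} is $\rho_{1,0.6}$.

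\section{Exact dynamics}

Under the fields (\ref{local}) the qubits evolve independently, so we first consider one of them. In the interaction picture its Hamiltonian is $Z(t)B(t)$, where
\begin{equation}
Z(t)=Z\cos\theta+Y\sin\theta,\qquad \theta(t)=2\int_0^tf(t')dt'.
\end{equation}
This change of frame is a local unitary and does not affect the QD. We purify the thermal state to the vacuum $\Psi$ of a doubled Fock space. By Wick's theorem, the $n$th term of the Dyson series for the propagator $U$, applied to $\Psi$, has norm at most $t^n[C(0)^n(2n-1)!!]^{1/2}/n!$. Hence the series converges for all $t$.

Let $|\pm\rangle$ be the eigenvectors of $X$, and define bath vectors by $U(t,0)|\pm\rangle\Psi=|\pm\rangle e_\pm+|\mp\rangle o_\pm$. With $z=e^{i\theta}$,
\begin{equation}
\begin{aligned}
i\dot e_+&=zBo_+,& i\dot o_+&=\bar zBe_+,\\
i\dot e_-&=\bar zBo_-,& i\dot o_-&=zBe_-.
\end{aligned}\label{eom}
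\end{equation}
The vectors $e_\pm$ have even boson number and $o_\pm$ have odd boson number. Therefore the qubit channel preserves the span of $1,X$ and the span of $Y,Z$. On the latter it acts as a real $2\times2$ matrix $M$, determined by
\begin{equation}
|+\rangle\langle-|\mapsto P|+\rangle\langle-|+Q|-\rangle\langle+|,
\end{equation}
where $P=\langle e_-,e_+\rangle$ and $Q=\langle o_-,o_+\rangle$. Its norm is $s=\|M\|=|P|+|Q|$. The squared norms of the four vectors add up to 2, so
\begin{equation}
2(1-s)=\|e_+-e^{i\alpha}e_-\|^2+\|o_+-e^{i\beta}o_-\|^2, \label{defect}
\end{equation}
with $\alpha=\arg P$ and $\beta=\arg Q$. These phases minimize the right-hand side.

The two-qubit state is thus
\begin{multline}
\rho(t)=\tfrac14\Big[1+a_1X_1+a_2X_2+kX_1X_2\\
+c\!\sum_{j,l\in\{y,z\}}\!N_{jl}\,\sigma_j\otimes\sigma_l\Big], \label{xstate}
\end{multline}
with $N=M_1\,{\rm diag}(-q,1)\,M_2^{\sf T}$. In terms of the flip probabilities $p_\pm=\|o_\pm\|^2$ of each qubit, $a_i=(p_--p_+)_i$ and $k=a_1a_2+q\prod_i(1-p_+-p_-)_i$. The state keeps an X structure, now in the eigenbasis of $X_1$ and $X_2$. The relevant quantity will be
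\begin{equation}
\mu=\|N\|\le s_1s_2\le1 .
\end{equation}

Because $B$ is unbounded, we need one a priori estimate. Let $\|\psi\|_n$ be the supremum of $\|b_1\cdots b_j\psi\|$ over $0\le j\le n$, where each $b$ is one of $B,\dot B,\ddot B$ at any time. Wick's theorem gives $\|\Psi\|_n<\infty$. The commutator $[b,B(u)]$ is a number, given by ${\rm Im}\,C$ or one of its derivatives. Since ${\rm Im}\,C(t)={\rm Im}\,\eta(1+it)^{-2}$, there is a constant $K_0$ with $\int|[b,B(u)]|du\le K_0$. Moreover,
\begin{equation*}
[b,U(t,t')]=-i\int_{t'}^t[b,B(u)]\,U(t,u)Z(u)U(u,t')\,du .
\end{equation*}
Each further commutator inserts one more such factor, so a $j$-fold commutator has norm at most $K_0^j$. Moving all the $b$'s to the right of $U$ gives
\begin{equation}
\|U(t,t')\psi\|_n\le(1+K_0)^n\|\psi\|_n \label{moments}
\end{equation}
for all times and all waveforms. In particular, $e_\pm$ and $o_\pm$ are uniformly bounded in each of these norms.

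\section{Quantum discord}

We use natural logarithms. The QD is $D=I-\max\mathcal J$, where $I$ is the mutual information, $\mathcal J=S(\rho_1)-\sum_l\pi_lS(\rho_{1|l})$, and the maximum runs over all generalized measurements on qubit 2, with outcome probabilities $\pi_l$. Let
\begin{equation}
F(x)=\tfrac12(1+x)\ln(1+x)+\tfrac12(1-x)\ln(1-x).
\end{equation}
A qubit with a Bloch vector of length $x$ has entropy $\ln2-F(x)$. The formula for Bell-diagonal states \cite{sluo} gives
\begin{equation}
D(\rho_{x,c})=F(\min\{|x|,c\}). \label{bell}
\end{equation}

Without control, $\rho(t)=\rho_{x,c}$ with $x=qe^{-2\Gamma(t)}$ and
\begin{equation}
\Gamma(t)=4\int_0^\infty J(\omega)\coth\frac{\omega}{2T}\,\frac{1-\cos\omega t}{\omega^2}\,d\omega .
\end{equation}
This function increases strictly to infinity. The QD therefore equals $F(c)$ up to the transition time $\tau_*$, defined by $qe^{-2\Gamma(\tau_*)}=c$, and is smaller afterwards.

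With control, the loss of QD is governed by $\mu$.

\textit{Result 1.} For any fields (\ref{local}) and any $t$,
\begin{equation}
D(0)-D(t)\ge F(c)\,(1-\mu). \label{lossl}
\end{equation}
If $k^2\ge a_1^2+c^2\mu^2$, then also
\begin{equation}
D(0)-D(t)\le c\,{\rm artanh}(c)\,(1-\mu). \label{lossu}
\end{equation}

To prove this, note that the state (\ref{xstate}) consists of two blocks, on $\{|{++}\rangle,|{--}\rangle\}$ and on $\{|{+-}\rangle,|{-+}\rangle\}$. Let block $j$ have trace $w_j$ and a Bloch vector with longitudinal part $\delta_j$ and transverse length $c\gamma_j$. The numbers $w_j,\delta_j,\gamma_j$ do not depend on $c$, and $\rho(t)$ is also positive for $c=1$. Hence $\delta_j^2+\gamma_j^2\le1$. Splitting $N$ into multiples of a rotation and of a reflection shows that $\sum_jw_j\gamma_j=\mu$.

Measuring $X_2$ gives the upper bound $D\le D_X$, where $D_X$ is the entropy of the diagonal of $\rho$ minus $S(\rho)$:
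\begin{equation}
D_X=\sum_jw_j\big[G(\delta_j^2+c^2\gamma_j^2)-G(\delta_j^2)\big].
\end{equation}
Here $G(u)=F(\sqrt u)$, and the Taylor series of $F$ gives
\begin{equation}
G(u)=\int_0^1\frac{(1-x)\,u}{1-x^2u}\,dx .
\end{equation}
Thus $G$ is convex and $G(0)=0$. It follows that each bracket is at least $F(c\gamma_j)$, and the convexity of $F$ yields $D_X\ge F(c\mu)$.

Each bracket also increases with $\delta^2$, so for an upper bound we may take $\delta^2=1-\gamma^2$ with $\gamma>0$. Put $h=1-x^2\delta^2$ and $y=x\gamma/\sqrt h$. The bracket becomes
\begin{multline}
\int_0^1\frac{(1-x)c^2\gamma^2\,dx}{h(h-x^2c^2\gamma^2)}\\
=\int_0^1\Big[\sqrt{\gamma^2+y^2\delta^2}-y\Big]\frac{c^2\,dy}{1-c^2y^2}.
\end{multline}
The square root is convex in $y$ and runs from $\gamma$ to 1, so it is at most $\gamma(1-y)+y$. The integral is then at most $\gamma F(c)$. Therefore $D\le D_X\le\mu F(c)$, which is Eq.~(\ref{lossl}).

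It remains to show that measuring $X_2$ is optimal under the stated condition. Criteria of this kind are known for X states \cite{chen}, and the following argument suffices here. By concavity of the entropy we may use rank-one elements $m_l(1+{\bf n}_l\cdot\boldsymbol\sigma)$, with $\sum m_l=1$ and $\sum m_l{\bf n}_l=0$. If $n$ is the $x$ component of ${\bf n}_l$, the outcome has probability $m_l(1+a_2n)$. It leaves qubit 1 with a Bloch vector of length at most $R(n)/(1+a_2n)\le1$, where
\begin{equation}
R(n)^2=(a_1+kn)^2+c^2\mu^2(1-n^2).
\end{equation}
Since $R^3R''=c^2\mu^2(k^2-a_1^2-c^2\mu^2)\ge0$, the function $R$ is convex. The function $(p,y)\mapsto pF(y/p)$ is jointly convex and increases with $y\ge0$. Hence $(1+a_2n)F\big(R(n)/(1+a_2n)\big)$ is convex in $n$. Its average with weights $m_l$ is largest when the weights sit at $n=\pm1$, which is the measurement of $X_2$. So $D=D_X\ge F(c\mu)$, and Eq.~(\ref{lossu}) follows from $F'(c)={\rm artanh}\,c$.

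\section{Dissipative dynamics}

We quantify the protection over a window $[0,\tau]$ by
\begin{equation}
L(\tau)=\max_{0\le t\le\tau}\,[D(0)-D(t)].
\end{equation}
Let $j_0\approx2.405$ be the first zero of the Bessel function $J_0$, and consider the fields
\begin{equation}
f_1(t)=-f_2(t)=\Omega\sin(2\Omega t/j_0). \label{sine}
\end{equation}

\textit{Result 2.} There is a constant $K$, depending only on $\eta,T,q,c$, such that for all $\Omega\ge1$ and $t\ge0$ the fields (\ref{sine}) give
\begin{equation}
D(0)-D(t)\le K\times
\begin{cases}
(1+t)^2\Omega^{-4},&q=1,\\
\Omega^{-2}+(1+t)^2\Omega^{-4},&q<1.
\end{cases}\label{upper}
\end{equation}

\textit{Result 3.} These orders are optimal. For each $\tau>\tau_*$ there is $K'>0$, depending only on $\tau,\eta,T,q,c$, such that for all $\Omega\ge1$ and all fields (\ref{local}),
\begin{equation}
L(\tau)\ge K'\times
\begin{cases}
\Omega^{-4},&q=1,\\
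\Omega^{-2},&q<1.
\end{cases}\label{lower}
\end{equation}
Moreover, for every $\tau>0$, a bounded field that does not vanish almost everywhere on $[0,\tau]$ gives $L(\tau)>0$.

Result 3 reduces to the following claim: \textit{for any $\tau>0$ and any sufficiently small $\theta_0>0$, Eq.~(\ref{lower}) holds, with $K'$ depending also on $\theta_0$, whenever $|\theta_1|$ or $|\theta_2|$ reaches $\theta_0$ in $[0,\tau]$.}

Indeed, the claim immediately gives the last statement of Result 3. Suppose next that neither angle reaches $\theta_0$. Duhamel's formula and Eq.~(\ref{moments}) then place $\rho(\tau)$ within $O(\theta_0)$ of the uncontrolled state. Measuring $Z_2$ bounds $D(\tau)$ from above by a continuous function of the state, which equals $F(qe^{-2\Gamma(\tau)})<F(c)$ for the uncontrolled state when $\tau>\tau_*$. For small $\theta_0$, the loss thus exceeds a positive constant independent of $\Omega$.

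Below, $K$ and the constants in $O(\cdot)$ may change from line to line, but never depend on $\Omega$ or on the waveform. We write $u\wedge v=u\otimes v-v\otimes u$.

\subsection{Rank-two initial condition}

Let $q=1$ and $\Sigma={\rm diag}(-1,1)$. Conjugation by $Z$ reverses the field and leaves the noise unchanged. For $f_2=-f_1$ we therefore have $M_2=\Sigma M_1\Sigma$, and
\begin{equation}
N=M_1M_1^{\sf T}\Sigma,\qquad \mu=s_1^2. \label{opposite}
\end{equation}
Opposite fields thus saturate the bound $\mu\le s_1s_2$. The reason is that $\rho_{1,c}$ is invariant under opposite rotations about $x$. Its plateau tolerates dephasing about any axis in the $yz$ plane, provided that the axes of the two qubits are mirror images.

\textit{Upper bound.} Let $r(t)=\int_0^tz\,dt'$. Integrating Eq.~(\ref{eom}) by parts gives
\begin{equation}
\begin{aligned}
o_+&=-i\bar rBe_++\int_0^t(i\bar r\dot Be_++\bar rzB^2o_+)\,dt',\\
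e_+&=\Psi-irBo_++\int_0^t(ir\dot Bo_++r\bar zB^2e_+)\,dt',
\end{aligned}\label{parts}
\end{equation}
and the same equations for $o_-,e_-$ with $z$ and $r$ conjugated.

We use one rule repeatedly. Let $\psi(t)$ be a product of the operators $B(t),\dot B(t)$ applied to $e_\pm$ or $o_\pm$. By Eqs.~(\ref{eom}) and (\ref{moments}), both $\psi$ and $\dot\psi$ are $O(1)$. If a scalar function $g$ obeys $|\int_0^tg|\le A$ for all $t$, integration by parts then gives $\int_0^tg\psi=O(A(1+t))$ in every norm $\|\cdot\|_n$.

For the field (\ref{sine}), $z=e^{ij_0}\exp[-ij_0\cos(2\Omega t/j_0)]$ is even and periodic, and its mean is $e^{ij_0}J_0(j_0)=0$. Hence $r$ is odd, periodic, and $O(\Omega^{-1})$. The functions $r$ and $r\bar z$ are both odd and periodic, so they have zero mean and their primitives are $O(\Omega^{-2})$.

Applied to Eq.~(\ref{eom}), the rule shows that $o_\pm$ and $e_\pm-\Psi$ are $O((1+t)/\Omega)$. Applied to Eq.~(\ref{parts}), it now gives, with $\zeta=(1+t)\Omega^{-2}$,
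\begin{equation}
\begin{gathered}
e_\pm=\Psi+O(\zeta),\\
o_+=-i\bar rB\Psi+O(\zeta),\quad o_-=-irB\Psi+O(\zeta).
\end{gathered}\label{expansion}
\end{equation}
The leading terms of $o_+$ and $o_-$ differ only by a phase. Equations (\ref{defect}) and (\ref{opposite}) therefore yield $1-\mu=O(\zeta^2)$.

If $\zeta$ is below a small constant, the flip probabilities are small, $k$ is close to $q>c$, and $a_1$ is close to zero. Then Eq.~(\ref{lossu}) applies. Otherwise Eq.~(\ref{upper}) holds after enlarging $K$, since the loss is at most $F(c)$. This proves Result 2 for $q=1$.

\textit{Comparison with constant fields.} Fix $t>0$ and let $f=\pm\Omega$. Now $r=(z-1)/(2if)$, so $r\bar z=(1-\bar z)/(2if)$ has a nonzero mean. The same rule gives
\begin{equation}
e_\pm=\Psi\mp\frac{i}{2f}\int_0^tB(t')^2\Psi\,dt'+O(\Omega^{-2}).
\end{equation}
By Eq.~(\ref{defect}), $2(1-s)\ge v/\Omega^2-O(\Omega^{-3})$, where
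\begin{equation}
v=2\int_0^t\!\!\int_0^tC(t'-t'')^2\,dt'dt''>0
\end{equation}
is the squared norm of the two-boson part of $\int_0^tB^2\Psi\,dt'$. Thus the scheme of Ref.~\cite{source} loses at least $F(c)v\,\Omega^{-2}-O(\Omega^{-3})$ at every fixed $t>0$, and reversing one of its fields does not remove this term.

\textit{Comparison with concurrence.} For any waveform, $|\theta|\le1$ up to $t=1/(2\Omega)$. At that time $|r|\ge t\cos1$ and $p_\pm=C(0)|r|^2+O(t^3)$. For large $\Omega$, the populations of $|{+-}\rangle$ and $|{-+}\rangle$ are therefore both at least of order $\Omega^{-2}$. The concurrence of this X state is at most $c-2(\rho_{+-,+-}\rho_{-+,-+})^{1/2}$ \cite{yu}, and its initial value is $c$. So the concurrence always suffers a loss of at least order $\Omega^{-2}$. With the best fields, the QD is the better protected quantity.

\textit{Lower bound.} We prove the claim for $q=1$. Consider a qubit whose angle $|\theta|$ first reaches $\theta_0$ at $t_1\le\tau$. Put $t_0=\theta_0/(4\Omega)$, so that $|\theta(t_0)|\le\theta_0/2$ and $t_1\ge2t_0$. Suppose that
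\begin{equation}
\sqrt{2(1-s)}\le\epsilon\equiv\kappa\,\Omega^{-2}\quad\text{on }[0,t_1]. \label{hyp}
\end{equation}
We show that this is impossible for some $\kappa>0$ independent of $\Omega$ and $f$. Equation (\ref{lossl}) then gives $L\ge F(c)\kappa^2\Omega^{-4}/2$.

(i) Let $\Phi=\int_0^tB\,dt'$. Without control, and up to a common phase, the solution of Eq.~(\ref{eom}) is $e^0=\cos\Phi\,\Psi$ and $o^0=-i\sin\Phi\,\Psi$. We have $\|e^0\|^2\ge1/2$ and $\|o^0\|^2=(1-e^{-\Gamma})/2$.

The vectors $Bo^0$ and $e^0$ are linearly independent for $t>0$. To see this, denote creation parts by a superscript $+$. Then $e^0\propto\cos(\Phi^+)\Psi$, and $Bo^0$ is a multiple of $e^0$ plus a nonzero multiple of $B^+\sin(\Phi^+)\Psi$. The last vector has a nonzero two-boson component and, unlike $e^0$, no vacuum component.

As $t\to0$, the ratios $\|o^0\|/t$ and $\|Bo^0\wedge e^0\|/t$ tend to $\|B\Psi\|>0$ and $\|B^2\Psi\wedge\Psi\|>0$. By continuity, both are bounded below on $(0,\tau]$.

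On $[0,t_1]$, Duhamel's formula and Eq.~(\ref{moments}) show that $e_\pm-e^0$ and $o_\pm-o^0$ are $O(\theta_0t)$, and that $o_\pm=O(t)$. These estimates hold in every norm $\|\cdot\|_n$, with constants independent of $\theta_0$. Hence, for small $\theta_0$, there is $a>0$ such that on $[0,t_1]$
\begin{equation}
|P|\ge a,\quad |Q|\ge at^2,\quad \|Bo_-\wedge e_-\|\ge at. \label{nondeg}
\end{equation}
From now on $\theta_0$ is fixed, and constants may depend on it but not on $\kappa\le1$.

(ii) Let $W=e_+\wedge e_-$ and $t\in[t_0,t_1]$. Equations (\ref{defect}) and (\ref{hyp}) give $\|W\|\le2\epsilon$, while
\begin{equation}
i\dot W=z\,Bo_+\wedge e_-+\bar z\,e_+\wedge Bo_- .
\end{equation}
Since $|\dot z|\le2\Omega$, we have $\|\ddot W\|\le K(\Omega t+1)\le K\Omega t$ almost everywhere on $[0,t]$. Taylor's formula on $[t-h,t]$ then gives $\|\dot W(t)\|\le4\epsilon/h+K\Omega th$. The choice $h=\sqrt{\epsilon/(\Omega t)}$ satisfies $h\le t_0$ when $\kappa\le\theta_0^3/64$, and yields $\|\dot W\|\le K\sqrt{\epsilon\Omega t}$.

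The vector $u=o_+-e^{i\beta}o_-$ obeys $\|Bu\|^2\le\|u\|\,\|B^2u\|\le K\epsilon t$. Replacing $o_+$ by $e^{i\beta}o_-$ and $e_+$ by $e^{i\alpha}e_-$, we find
\begin{equation}
i\dot W=(ze^{i\beta}-\bar ze^{i\alpha})\,Bo_-\wedge e_-+O(\sqrt{\epsilon\Omega t}).
\end{equation}
With $\varphi=2\theta+\beta-\alpha$, Eq.~(\ref{nondeg}) now implies
\begin{equation}
|e^{i\varphi}-1|\le K\sqrt{\kappa/(\Omega t)} . \label{mismatch}
\end{equation}

(iii) Equation (\ref{eom}) gives $\dot P=z\Lambda$ and $\dot Q=-\bar z\Lambda$, where
\begin{equation}
\Lambda=i\langle Bo_-,e_+\rangle-i\langle Be_-,o_+\rangle .
\end{equation}
Let $w=\langle e_-,Bo_-\rangle=O(t)$. The same replacements give
\begin{equation}
\begin{aligned}
e^{-i\alpha}\dot P&=i(z\bar w-e^{i\varphi}\bar zw)+O(\epsilon),\\
e^{-i\beta}\dot Q&=-e^{-i\varphi}e^{-i\alpha}\dot P .
\end{aligned}
\end{equation}
The imaginary parts of the left-hand sides are $|P|\dot\alpha$ and $|Q|\dot\beta$. Because $i(z\bar w-\bar zw)$ is real, both are $O(t|e^{i\varphi}-1|+\epsilon)$. Equations (\ref{nondeg}) and (\ref{mismatch}) give
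\begin{equation}
|\dot\alpha|+|\dot\beta|\le K\big(\sqrt{\kappa/\Omega}\;t^{-3/2}+\kappa\,\Omega^{-2}t^{-2}\big).
\end{equation}
Integrating from $t_0=\theta_0/(4\Omega)$ shows that $\alpha$ and $\beta$ change by $O(\sqrt\kappa)$ on $[t_0,t_1]$. By Eq.~(\ref{mismatch}) and continuity, so does $\varphi$ when $\kappa$ is small. Hence $|\theta(t_1)-\theta(t_0)|\le K\sqrt\kappa$. For small $\kappa$ this contradicts $|\theta(t_1)-\theta(t_0)|\ge\theta_0/2$, and the claim follows.

\subsection{Full-rank initial condition}

For $q<1$ the rotational symmetry of the state is lost, and the optimal exponent changes.

\textit{Upper bound.} Opposite fields give $\mu\ge N_{zz}=qM_{zy}^2+M_{zz}^2$, where $M=M_1$. Also,
\begin{equation}
2(1-M_{zz})=\|e_+-e_-\|^2+\|o_+-o_-\|^2 ,
\end{equation}
which is $O(\Omega^{-2}+\zeta^2)$ by Eq.~(\ref{expansion}). Equation (\ref{lossu}) applies as before and completes the proof of Result 2.

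\textit{Lower bound.} For either qubit, $\mu\le\|M\,{\rm diag}(q,1)\|$. Let the unit vector $(m_y,m_z)$ attain this norm, and put $m'=(qm_y,m_z)$ and $A=(1-M^{\sf T}M)^{1/2}$. Then
\begin{equation}
1-\mu^2\ge(1-q^2)m_y^2+|Am'|^2 .
\end{equation}
Since $\|A\|\le1$ and $|m_y|+|m_z|\ge1$, we also have $|A\hat z|\le|Am'|+2|m_y|$. Therefore $1-|M\hat z|^2\le K(1-\mu)$.

Write $U(t,0)|0\rangle\Psi=|0\rangle v_0+|1\rangle v_1$ in the eigenbasis of $Z$, and now let $W=v_0\wedge v_1$. The reduced state of this vector has determinant $\|W\|^2/2$ and a Bloch vector of length at least $|M\hat z|$. Thus $\|W\|^2\le K(1-\mu)$. By Eq.~(\ref{lossl}), it suffices to exclude $\|W\|\le\kappa/\Omega$ on $[0,t_1]$ for a small fixed $\kappa$, with $t_1$ defined as before.

Assume that this inequality holds. The equations of motion are
\begin{equation}
\begin{aligned}
i\dot v_0&=\cos\theta\,Bv_0-i\sin\theta\,Bv_1,\\
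i\dot v_1&=i\sin\theta\,Bv_0-\cos\theta\,Bv_1.
\end{aligned}
\end{equation}
Without control, $v_1=0$ and $v_0\propto e^{-i\Phi}\Psi$, so that $\|Bv_0\wedge v_0\|^2=2C(0)$. As in step (i), for small $\theta_0$ both $\|v_0\|$ and $\|Bv_0\wedge v_0\|$ remain bounded below on $[0,t_1]$.

Write $v_1=\xi v_0+u$ with $u\perp v_0$. Then $\|u\|\le K\kappa/\Omega$ and $\|Bu\|\le(\|u\|\,\|B^2u\|)^{1/2}\le K\sqrt\kappa$. With $\Delta=2\xi\cos\theta-i(1+\xi^2)\sin\theta$, the equations of motion give
\begin{align}
i\dot W&=\Delta\,Bv_0\wedge v_0+O(\sqrt\kappa),\label{w2}\\
i(\dot v_1-\xi\dot v_0)&=-\Delta\,Bv_0+O(\sqrt\kappa).\label{xi2}
\end{align}
Here $\|\ddot W\|\le K\Omega$. Taylor's formula with a forward or backward step $h=\sqrt\kappa/\Omega\le t_1/2$ gives $\|\dot W\|\le K\sqrt\kappa$. Hence $\Delta=O(\sqrt\kappa)$ by Eq.~(\ref{w2}).

Differentiating $\langle v_0,u\rangle=0$ gives
\begin{equation}
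\|v_0\|^2\dot\xi=\langle\dot v_0,u\rangle+\langle v_0,\dot v_1-\xi\dot v_0\rangle ,
\end{equation}
which is $O(\sqrt\kappa)$ by Eq.~(\ref{xi2}). Since $\xi(0)=0$ and $t_1\le\tau$, we get $\xi=O(\sqrt\kappa)$. The bound on $\Delta$ at $t_1$ then forces $\sin\theta_0=O(\sqrt\kappa)$, which fails for small $\kappa$. This completes the proof of Result 3.

\subsection{Ising coupling and temperature}

The local fields lose discord because they do not conserve $Z_1Z_2$. The coupling (\ref{ising}) conserves it and still anticommutes with both noise operators $Z_1$ and $Z_2$. Let
\begin{equation}
\lambda=2\int_0^\infty\frac{J(\omega)}{\omega}\,d\omega=2\eta\omega_c
\end{equation}
be the total reorganization energy of the baths.

\textit{Result 4.} For every state (\ref{state}), every $\eta>0$, and every $T\ge0$, the control (\ref{ising}) gives $D(t)=D(0)$ for all $t\ge0$, provided that
\begin{equation}
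\Omega\ge\Omega_*=\frac{\lambda+T\,[F(q)-F(c)]}{q-c}. \label{threshold}
\end{equation}

To prove it, introduce two virtual qubits by $X_a=X_1X_2$, $Z_a=Z_1$, $X_b=X_2$, and $Z_b=Z_1Z_2$. Then
\begin{equation}
H=-\Omega X_a+Z_a(B_1+Z_bB_2)+H_E ,
\end{equation}
and $\rho_{q,c}$ is the product of $(1+qX_a)/2$ and $(1+cZ_b)/2$. The operator $Z_b$ is conserved. The boson parity of bath 2 reverses $B_2$ and leaves $H_E$ and the thermal state unchanged. Hence qubit $a$ evolves in the same way for both values of $Z_b$, under
\begin{equation}
H_a=-\Omega X_a+Z_aB+H_E,\qquad B=B_1+B_2 .
\end{equation}
The product of $X_a$ and the total boson parity commutes with $H_a$ and with the initial state, so $\langle Y_a\rangle=\langle Z_a\rangle=0$. We conclude that, exactly,
\begin{equation}
\rho(t)=\rho_{x(t),c},\qquad x(t)=\langle X_a\rangle_t . \label{family}
\end{equation}
By Eq.~(\ref{bell}), it remains to show that $x(t)\ge c$.

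Take first a finite number of modes, with $\lambda=2\sum_k|g_k|^2/\omega_k$. Let $E_0$ and $S_0$ be the initial energy and entropy of the baths, and let $\varrho$ be the joint state of qubit $a$ and the baths at time $t$. Conservation of energy and of entropy gives
\begin{align}
\langle H_E+Z_aB\rangle_t&=E_0-\Omega(q-x),\label{energy}\\
S(\varrho)&=S_0+\ln2-F(q).
\end{align}
Dephasing $\varrho$ in the basis of $Z_a$ produces a state $\tilde\varrho$ with two equally likely branches, in which the baths have states $\varrho_\pm$. The difference $S(\tilde\varrho)-S(\varrho)$ is the relative entropy of $\varrho$ with respect to $\tilde\varrho$. It cannot increase when the baths are traced out, so it is at least $F(x)$. Hence
\begin{equation}
\tfrac12[S(\varrho_+)+S(\varrho_-)]\ge S_0+F(x)-F(q). \label{entropy}
\end{equation}
A displacement of the modes maps $H_E\pm B$ to $H_E-\lambda$. The Gibbs variational principle therefore gives
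\begin{equation}
{\rm Tr}\,\varrho_\pm(H_E\pm B)-TS(\varrho_\pm)\ge E_0-TS_0-\lambda .
\end{equation}
Averaging over the two signs and using Eqs.~(\ref{energy}) and (\ref{entropy}), we obtain
\begin{equation}
\chi(x)\equiv\Omega(q-x)-T[F(q)-F(x)]\le\lambda . \label{freeenergy}
\end{equation}

This inequality survives the continuum limit. Riemann sums for $J$ approximate $\lambda$, and they approximate $C(t)$ uniformly on bounded intervals. The Dyson series for $x(t)$ depends on the baths only through $C$, and it converges uniformly along the approximation by the estimate of Sec.~III.

Finally, $\chi$ is convex and $\chi(q)=0$, while Eq.~(\ref{threshold}) states that $\chi(c)\ge\lambda>0$. Every $x<c$ then has $\chi(x)>\lambda$, which Eq.~(\ref{freeenergy}) forbids. This proves Result 4.

The proof uses only that $\lambda$ and $C(0)$ are finite, so it also covers non-ohmic and unequal spectral densities. By Eq.~(\ref{family}), the control commutes with $\rho(t)$ at all times, and so it changes the state only by altering the effect of the baths. The state also remains in the family on which the distance-based measures of Ref.~\cite{universal} are frozen, so these measures are preserved as well.

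For the parameters of Ref.~\cite{source}, namely $\eta=1/16$, $q=1$, and $c=0.6$, the threshold is
\begin{equation}
\Omega_*\approx0.31\,\omega_c+1.25\,T .
\end{equation}
The linear growth with temperature has a simple origin. The Gibbs state of $H_0$ has $\langle X_1X_2\rangle=\tanh(\Omega/T)$, which reaches $c$ only at $\Omega=T\,{\rm artanh}\,c$. This is precisely the limit of $\Omega_*$ as $\lambda\to0$ and then $q\to c$.

\section{Summary}

We have determined how well continuous control can shield the plateau of the QD, using the exact dynamics at arbitrary temperature and noise strength. Local fields along $x$ never raise the QD above its plateau, and every nonzero bounded waveform lowers it at some time. Over a fixed window that extends beyond the transition time, the least possible loss is of order $\Omega^{-4}$ for rank-two states and $\Omega^{-2}$ for full-rank states. Opposite sinusoidal fields attain both orders, and for rank-two states they improve on constant fields by a factor of order $\Omega^2$. The constants in these bounds were not optimized, and the lower bounds do not cover fields whose axis varies in time. When the qubits can be coupled, a constant Ising interaction above the threshold (\ref{threshold}) preserves the QD exactly and forever, so that the choice of control no longer depends on the timescale of interest.

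\begin{thebibliography}{99}
\bibitem{viola} L. Viola and S. Lloyd, Phys. Rev. A {\bf 58}, 2733 (1998).
\bibitem{discord} L. Henderson and V. Vedral, J. Phys. A {\bf 34}, 6899 (2001); H. Ollivier and W. H. Zurek, Phys. Rev. Lett. {\bf 88}, 017901 (2001).
\bibitem{mazzola} L. Mazzola, J. Piilo, and S. Maniscalco, Phys. Rev. Lett. {\bf 104}, 200401 (2010); B. You and L.-X. Cen, Phys. Rev. A {\bf 86}, 012102 (2012).
\bibitem{universal} M. Cianciaruso, T. R. Bromley, W. Roga, R. Lo Franco, and G. Adesso, Sci. Rep. {\bf 5}, 10177 (2015).
\bibitem{haikka} P. Haikka, T. H. Johnson, and S. Maniscalco, Phys. Rev. A {\bf 87}, 010103(R) (2013); F. T. Tabesh \textit{et al.}, arXiv:1703.09404.
\bibitem{luo} D.-W. Luo, H.-Q. Lin, J.-B. Xu, and D.-X. Yao, Phys. Rev. A {\bf 84}, 062112 (2011).
\bibitem{addis} C. Addis, G. Karpat, and S. Maniscalco, Phys. Rev. A {\bf 92}, 062109 (2015).
\bibitem{singh} H. Singh, Arvind, and K. Dorai, arXiv:1610.02755.
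\bibitem{hu} Z.-D. Hu, J. Wang, Y. Zhang, and Y.-Q. Zhang, arXiv:1412.0332.
\bibitem{review} G. Karpat, C. Addis, and S. Maniscalco, arXiv:1707.06442.
\bibitem{source} F. F. Fanchini, E. F. de Lima, and L. K. Castelano, arXiv:1207.1243.
\bibitem{smart} I. Hansen, A. E. Seedhouse, A. Saraiva, A. Laucht, A. S. Dzurak, and C. H. Yang, arXiv:2108.00776.
\bibitem{zeng} J. Zeng, X.-H. Deng, A. Russo, and E. Barnes, New J. Phys. {\bf 20}, 033011 (2018).
\bibitem{chaudhry} A. Z. Chaudhry and J. Gong, arXiv:1110.4695.
\bibitem{hahn} A. Hahn, D. Burgarth, and D. Lonigro, arXiv:2409.15743.
\bibitem{onebound} D. Burgarth, P. Facchi, G. Gramegna, and K. Yuasa, Quantum {\bf 6}, 737 (2022).
\bibitem{penalty} S. P. Jordan, E. Farhi, and P. W. Shor, Phys. Rev. A {\bf 74}, 052322 (2006); A. D. Bookatz, E. Farhi, and L. Zhou, arXiv:1407.1485; I. Marvian, arXiv:1602.03251.
\bibitem{wu} L.-A. Wu, C. X. Yu, and D. Segal, arXiv:1207.6995.
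\bibitem{esposito} M. Esposito, K. Lindenberg, and C. Van den Broeck, New J. Phys. {\bf 12}, 013013 (2010).
\bibitem{sluo} S. Luo, Phys. Rev. A {\bf 77}, 042303 (2008).
\bibitem{chen} Q. Chen, C. Zhang, S. Yu, X. X. Yi, and C. H. Oh, Phys. Rev. A {\bf 84}, 042313 (2011).
\bibitem{yu} T. Yu and J. H. Eberly, Quantum Inf. Comput. {\bf 7}, 459 (2007).
\end{thebibliography}

\end{document}
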